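\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\heading}[1]{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\begin{center}
\begin{large}
\textbf{A Hoop Inequality for General Initial Data Sets}
\end{large}
\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We formulate and prove the ``only when'' half of Thorne's Hoop
Conjecture, with an explicit universal constant, for asymptotically
flat initial data satisfying the dominant energy condition. More
precisely, every trapped boundary is enclosed by disjoint spheres, each
of which has diameter less than $5\pi E$ and circumference less than
$36\pi E$ in every direction, where $E$ is the ADM energy. The data need
not be time symmetric or have any other symmetry, and the topology and
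the number of black holes are arbitrary.
\end{abstract}

\bigskip

\heading{1. Introduction}

In 1972 K. Thorne [30] conjectured that a black hole forms when, and
only when, a mass is compacted into a region whose circumference in
every direction satisfies
\begin{equation}
\mathrm{Circumference}\lesssim 4\pi\,\mathrm{Mass}.\tag{1.1}
\end{equation}
The ``only when'' half of this Hoop Conjecture says that there are no
long thin black holes. It is the counterpart for lengths of the Penrose
Inequality for areas, and it is the reason that collapsing spindles have
been studied as possible counterexamples to cosmic censorship [28]. The
terms in (1.1) were deliberately left undefined, and finding a workable
formulation has been part of the problem ([27], [32]). In this paper we
formulate this half of the conjecture for initial data sets, and prove
it.

An initial data set $(M,g,k)$ will be a smooth, connected, orientable
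Riemannian 3-manifold with compact boundary, together with a symmetric
2-tensor $k$. Its energy and momentum densities are
\[
16\pi\mu=R+(\mathrm{Tr}_gk)^2-|k|^2,\qquad
8\pi J=\mathrm{div}_g\big(k-(\mathrm{Tr}_gk)g\big),
\]
where $R$ is the scalar curvature, and the dominant energy condition is
$\mu\geq|J|$. We call the data asymptotically flat if the complement of
a compact set is diffeomorphic to the exterior of a ball in
$\mathbb{R}^3$, on which
\begin{gather*}
\partial^l(g-\delta)=O(|x|^{-1-l}),\qquad \partial^lk=O(|x|^{-2-l}),\\
\partial^l\mathrm{Tr}_gk=O(|x|^{-3-l}),\qquad R=O(|x|^{-3-\sigma})
\end{gather*}
for all $l\geq0$ and some $\sigma>0$. The ADM energy is
\[
E=\lim_{r\to\infty}\frac{1}{16\pi}\int_{|x|=r}
(\partial_ig_{ij}-\partial_jg_{ii})\nu^j .
\]
Throughout, $\nu$ is the unit normal pointing towards infinity and $H$
is the corresponding mean curvature. The null expansions of a surface
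$\Sigma$ are $\theta_\pm=H\pm\mathrm{Tr}_\Sigma k$. We represent black
holes by assuming that $\partial M$ is weakly future (past) trapped,
that is $\theta_+\leq0$ ($\theta_-\leq0$). This includes apparent
horizons, for which equality holds.

Rigorous work on the Hoop Conjecture has mostly concerned the ``when''
half, as in Schoen and Yau [26], or special geometries such as spherical
stars [6], convex bodies in conformally flat data [21], and convex null
shells [31]. Further formulations and tests may be found in [9] and
[13]. For the ``only when'' half, Gibbons [14] proposed that the
Birkhoff width of the apparent horizon is at most $4\pi E$. This was
disproved by Mantoulidis and Schoen [22]. Their construction realizes
every positively curved sphere as the outermost horizon of time
symmetric data, with $16\pi E^2$ arbitrarily close to its area. Thin
ellipsoids then show that no multiple of $E$ bounds the diameter of the
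horizon itself.

The Penrose Inequality meets a similar obstacle [5], and the remedy is
to measure surfaces which enclose the horizon. That inequality was
proved for $k=0$ by Huisken and Ilmanen [18] and by Bray [8]. For
general data Khuri [19], building on Herzlich [17], obtained a version
whose constant depends on the data. A universal constant was found by
Allen, Bryden, Kazaras and Khuri [1], and the sharp inequality is the
subject of a recent preprint of OpenAI [24].

We will also measure hoops on enclosing surfaces. An \textit{enclosure}
of $\partial M$ is the boundary of a smooth connected domain which
contains the asymptotic end and whose closure is disjoint from
$\partial M$. Thus every path from $\partial M$ to infinity crosses it.
For a Riemannian 2-sphere $S$ we define the \textit{circumference} by
\[
\mathcal{C}(S)=\inf_{\Phi}\ \sup_{c}\ \mathrm{Length}\,\Phi(c),
\]
where $\Phi$ runs over the diffeomorphisms from the unit sphere
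$S^2\subset\mathbb{R}^3$ to $S$, and $c$ runs over all circles in $S^2$,
great or small. A flexible hoop of length greater than $\mathcal{C}(S)$
can therefore be slipped over $S$ and turned continuously into every
direction. The circumference is at least the Birkhoff width, and at
least twice the intrinsic diameter since any two points lie on a circle.
For a round sphere of radius $r$ it equals $2\pi r$. We will
prove\medskip

\textbf{Theorem 1.1.} \textit{Let $(M,g,k)$ be an asymptotically flat
initial data set with $\mu\geq|J|$, whose boundary is nonempty and
weakly future (past) trapped. Then $\partial M$ has an enclosure whose
components are spheres $S_1,\ldots,S_n$ satisfying}
\begin{equation}
\mathcal{C}(S_i)<36\pi E,\qquad \diam(S_i)<5\pi E,\qquad
|S_i|<66\pi E^2,\tag{1.2}
\end{equation}
\textit{where $\diam$ denotes intrinsic diameter and $|\cdot|$ denotes
area.}\medskip

\textbf{Remark 1.2.} \textit{By a reduction to the rest frame taken from
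the preprint [24], the energy in (1.2) may be replaced by the ADM mass
$\sqrt{E^2-|P|^2}$, where $P$ is the ADM momentum, and the fall-off may
be weakened. See Section 6. Theorem 1.1 itself does not depend on
[24].}\medskip

If every embedded sphere separates $M$, then each component of
$\partial M$ is cut off from infinity by a single $S_i$. When
$M\subset\mathbb{R}^3$ this component lies in the convex hull of $S_i$,
and we obtain a statement about rigid hoops.\medskip

\textbf{Corollary 1.3.} \textit{Suppose in addition that $M$ is the
complement of a bounded open set in $\mathbb{R}^3$, and that
$g\geq\delta$. Then each component of $\partial M$ has Euclidean
diameter less than $5\pi E$.}\medskip

The condition $g\geq\delta$ holds for maximal, conformally flat data
$g=u^4\delta$ with $\mu\geq0$ on $\mathbb{R}^3$ minus finitely many
points, because $u$ is then positive, superharmonic, and tends to $1$.
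In such data no connected apparent horizon can surround a spindle, or a
pair of Bowen--York black holes, of coordinate extent $5\pi E$ or more.
This is so for all matter distributions, momenta and spins.

Several comments are in order. For the Schwarzschild horizon the three
quantities in (1.2) equal $4\pi E$, $2\pi E$ and $16\pi E^2$. Our
constants are not optimal. However the sign $\lesssim$ in (1.1) cannot
be replaced by $\leq$, since an example in Section 6 shows that the best
constant for the circumference exceeds $4\pi$. Next, the length bounds
in (1.2) are to our knowledge new even when $k=0$, and they are of a
different nature from the Penrose Inequality. Indeed their analogues
fail in four space dimensions, where a horizon of arbitrarily small mass
can surround a fixed circle [11]. Lastly, the mass in Theorem 1.1 is
that of the whole system, as it is in the Penrose Inequality, and we
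make no claim about the ``when'' half of the conjecture.

As in [19], we will combine blow-up solutions of Jang's equation with
the following Positive Energy Theorem of Herzlich. It is stated in [17]
for a connected boundary, and as noted in [19] the proof is the same for
several components.\medskip

\textbf{Theorem 1.4 [17].} \textit{An asymptotically flat orientable
3-manifold with $R\geq0$ has $E\geq0$, provided that each boundary
component $\Sigma_i$ is a sphere on which
$H\leq\sqrt{16\pi/|\Sigma_i|}$.}\medskip

In [19] this theorem is applied at cross sections of the cylindrical
ends of the Jang surface, and the resulting bound involves a Sobolev
quotient which depends on the data. The new idea is to apply it instead
at the solution of a weighted isoperimetric problem, whose minimizing
property determines the quotient and also forces spherical topology. We
then read the outcome as a lower bound for mean curvature, which unlike
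an area bound can be converted into a bound for lengths. Isoperimetric
surfaces were first used for the Penrose Inequality by Bray [7], and
weighted problems of a similar kind appear in [3], [10] and [15].

There are four steps. In Section 2 we construct a weight on the Jang
surface. In Section 3 we minimize
$\mathrm{Area}^{3/2}-3\sqrt{\pi}\,\mathrm{Volume}$ for this weight,
obtaining an enclosure of constant weighted mean curvature $h$. In
Section 4 a conformal deformation shows that $hE>0.302$. This enclosure
is a barrier for stable surfaces whose Gauss curvature is at least a
multiple of $E^{-2}$ in a spectral sense, and in Section 5 we bound the
circumference of such surfaces. The pieces are assembled in Section 6.

\heading{2. The Jang Surface}

Replacing $k$ by $-k$ if necessary, we assume that $\theta_+\leq0$ on
$\partial M$. We begin with some standard facts [4]. On an
asymptotically flat manifold let $\mathcal{D}$ be the completion, in the
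norm $\|\nabla\cdot\|_{L^2}$, of the smooth functions of compact
support; these need not vanish on the boundary. The integral of $Ru^2$,
and boundary integrals of $u^2$, are weakly continuous on
$1+\mathcal{D}$. A solution $u\in1+\mathcal{D}$ of $\Delta u=cRu$, with
$c$ constant, satisfies $\partial^l(u-1)=O(|x|^{-1-l})$. For a positive
function with this decay and integrable Laplacian,
\begin{equation}
E(u^4g)=E(g)-\frac{1}{2\pi}\Fl(u),\qquad
\Fl(u):=\lim_{r\to\infty}\int_{|x|=r}\partial_\nu u.\tag{2.1}
\end{equation}
The first lemma is a version of the usual perturbation to strict
inequalities (compare [24], [25]).\medskip

\textbf{Lemma 2.1.} \textit{For $s>0$ there are functions $u_s\geq1$
such that the data $(u_s^4g,u_s^2k)$ are asymptotically flat, satisfy
$\mu>|J|$ on $M$ and $\theta_+<0$ on $\partial M$, and have energy
$E_s\to E$ as $s\to0$.}\medskip

\textit{Proof.} Let $\eta>0$ be smooth and equal to $|x|^{-7/2}$ near
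infinity. Solve $\Delta z=\eta$ with $\partial_\nu z=1$ on $\partial M$
and $z=O(|x|^{-1})$. The maximum principle gives $z<0$. Choose a
constant $\Lambda$ with $4\Lambda\eta>|k|^2$, and set
$u=u_s=1+s(1-e^{\Lambda z})$. Then
\[
-\Delta u-|k||\nabla u|=s\Lambda e^{\Lambda z}
\left(\eta+\Lambda|\nabla z|^2-|k||\nabla z|\right)>0,
\]
and $\partial_\nu u<0$ on $\partial M$. The new data satisfy
\begin{gather*}
8\pi\widetilde\mu=u^{-4}\left(8\pi\mu-4u^{-1}\Delta u\right),\qquad
8\pi\widetilde J=u^{-2}\left(8\pi J+4u^{-1}k(\nabla u,\cdot)\right),\\
\widetilde\theta_+=u^{-2}\left(\theta_++4u^{-1}\partial_\nu u\right).
\end{gather*}
Since norms of 1-forms are multiplied by $u^{-2}$, both strict
inequalities follow. The fall-off is preserved, and by (2.1) the
difference $E_s-E$ is linear in $s$. Q.E.D.\medskip

Until Section 6 we assume that $\mu>|J|$ and $\theta_+<0$. Then
$\partial M$ is enclosed by an outermost future apparent horizon ([2],
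[12]). Metzger's blow-up theorem [23, Theorem 3.1 and the remark after
it], together with the asymptotics of Schoen and Yau [25], gives the
following.\medskip

\textbf{Theorem 2.2 [23], [25].} \textit{There is a connected open set
$M_0$, containing the asymptotic end and with closure disjoint from
$\partial M$, and a smooth solution $f$ on $M_0$ of Jang's equation}
\[
\left(g^{ij}-\frac{f^if^j}{1+|\nabla f|^2}\right)
\left(\frac{\nabla_{ij}f}{\sqrt{1+|\nabla f|^2}}-k_{ij}\right)=0,
\]
\textit{with $\partial^lf=O(|x|^{-1/2-l})$. The boundary $\Sigma$ of
$M_0$ consists of finitely many apparent horizons, at which
$t=|f|\to\infty$. There the graph of $f$ is asymptotic to a cylinder,
and the metric $\overline g=g+df^2$ converges smoothly to
$dt^2+g|_\Sigma$ as $t\to\infty$.}\medskip

The metric $\overline g$ has the same fall-off and the same energy as
$g$, and $\overline g\geq g$. From here to the end of Section 4 all
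geometric quantities, other than $\mu-|J|$, refer to $\overline g$. The
Schoen--Yau identity [25] gives
\[
R\geq16\pi(\mu-|J|)+2|q|^2-2\,\mathrm{div}\,q
\]
for a vector field $q=O(|x|^{-7/2})$. Integrating by parts we find
\begin{equation}
\int_{M_0}\left(|\nabla\phi|^2+\tfrac12R\phi^2\right)
\geq8\pi\int_{M_0}(\mu-|J|)\phi^2\tag{2.2}
\end{equation}
whenever $\phi$ vanishes for large $t$ and is constant for large $|x|$.
We now cut off the cylinders, and encode (2.2) in a weight. No
information about $q$ along the cylinders is needed.\medskip

\textbf{Lemma 2.3.} \textit{For $T$ sufficiently large, the connected
manifold $N=\{|f|\leq T\}$ carries a smooth positive function
$w\in1+\mathcal{D}$ such that}
\begin{equation}
\Delta w=\tfrac12Rw,\qquad H+\partial_\nu\log w<0\ \text{ on }\partial N,
\qquad\Fl(w)\geq0.\tag{2.3}
\end{equation}

\textit{Proof.} For $\varepsilon>0$ consider the quadratic form
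\[
B(\phi)=\int_N\left(|\nabla\phi|^2+\tfrac12R\phi^2\right)
-\int_{\partial N}(H+\varepsilon)\phi^2 .
\]
Insert $\phi=\xi(t)\varphi$ in (2.2), with $\varphi\in C^\infty(\Sigma)$
and $\xi$ of compact support. Translating $\xi$ to infinity, and then
letting $\|\xi'\|_{L^2}/\|\xi\|_{L^2}\to0$, shows that
$-\Delta_\Sigma+K$ has positive first eigenvalue, where $K$ denotes
Gauss curvature. The quadratic form of this operator therefore dominates
a multiple of the squared $H^1(\Sigma)$ norm. Integrate over $t$, and
use the convergence of $\overline g$ to the product metric. On
$Z_T=\{T/2\leq t\leq T\}$ we obtain
\[
\int_{Z_T}\left(|\nabla\phi|^2+\tfrac12R\phi^2\right)
\geq c\int_{Z_T}\left(|\nabla\phi|^2+\phi^2\right)
\]
for all $\phi$ and all large $T$, with $c>0$ independent of $T$. The
trace maps $H^1(Z_T)\to L^2(\partial N)$ are uniformly bounded, and
$H\to0$ on $\partial N$ as $T\to\infty$. Hence we may fix $\varepsilon$
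so that, for large $T$, $B(\phi)\geq\frac c2\int\phi^2$ whenever $\phi$
is supported in $Z_T$.

Choose cut-off functions with $\chi_1^2+\chi_2^2=1$ and
$|\nabla\chi_i|\leq C/T$, where $\chi_1$ vanishes near $\partial N$ and
$\chi_2$ is supported in $Z_T$. Then
\[
B(\phi)=B(\chi_1\phi)+B(\chi_2\phi)
-\int_{Z_T}\left(|\nabla\chi_1|^2+|\nabla\chi_2|^2\right)\phi^2 .
\]
Apply (2.2) to the first term, and note that $\mu-|J|$ has a positive
lower bound on the cylinders. For large $T$ it follows that
$B(\phi)\geq\int_N\beta\phi^2$ with a continuous function $\beta>0$. By
density this holds on $\mathbb{R}+\mathcal{D}$.

On $\mathcal{D}$ the form $B$ is thus positive definite, and it differs
from the Dirichlet integral by a weakly continuous form, so it is
coercive. Let $w$ minimize $B$ on $1+\mathcal{D}$. Passing to $|w|$ we
may take $w\geq0$. Then $\Delta w=\frac12Rw$ and
$\partial_\nu w=-(H+\varepsilon)w$, and so $w>0$ by the strong maximum
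principle and Hopf's lemma. Finally an integration by parts gives
$\Fl(w)=B(w)\geq0$. Q.E.D.

\heading{3. The Isoperimetric Surface}

Attach an open collar to $N$ along $\partial N$, and extend the metric
and $w$ smoothly. Let $\mathcal{O}$ be the class of sets $\Omega$ of
finite perimeter and finite volume which contain the collar. Define the
weighted area and volume
\[
A(\Omega)=\int_{\partial^*\Omega}w,\qquad V(\Omega)=\int_{\Omega\cap N}w,
\]
where $\partial^*\Omega$ is the reduced boundary, including any part
which lies on $\partial N$. Write $\omega=\log w$. The first variation
of $A$ is given by the weighted mean curvature
$H_w=H+\partial_\nu\omega$. At a surface $S$ on which $H_w$ equals a
constant $h$, the second variation of $A-hV$ with normal speed $\varphi$
is
\[
\mathcal{I}(\varphi)=\int_Sw\left(|\nabla_S\varphi|^2-W\varphi^2\right),
\qquad W=|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)-\nabla^2\omega(\nu,\nu),
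\]
with $\mathrm{II}$ the second fundamental form. The next computation is
familiar from the theory of $\mu$-bubbles ([10], [15]).\medskip

\textbf{Lemma 3.1.} \textit{Let $S\subset N$ be a closed connected
two-sided surface with $H_w\equiv h$, such that
$\mathcal{I}(\varphi)\geq-\kappa\int_Sw\varphi^2$ for all $\varphi$.
Then there is a smooth function $\psi$ on $S$ with}
\begin{equation}
K-\Delta_S\psi\geq\lambda+\tfrac34|\nabla_S\psi|^2,\tag{3.1}
\end{equation}
\textit{where $\lambda=\frac23h^2-\kappa$. If $\lambda>0$ then $S$ is a
sphere.}\medskip

\textit{Proof.} The Gauss equation and $|\mathrm{II}|^2\geq H^2/2$ give
$|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)\geq\frac12R-K+\frac34H^2$. With
$\omega_\nu=\partial_\nu\omega$, equation (2.3) reads
\[
\tfrac12R=\Delta\omega+|\nabla\omega|^2
=\nabla^2\omega(\nu,\nu)+\Delta_S\omega+H\omega_\nu+\omega_\nu^2
+|\nabla_S\omega|^2 .
\]
Since $\frac34H^2+H\omega_\nu+\omega_\nu^2
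=\frac23h^2+\frac13(\omega_\nu-\frac12H)^2$, it follows that
\[
W\geq\tfrac23h^2-K+\Delta_S\omega+|\nabla_S\omega|^2 .
\]
On the other hand, the first eigenfunction $e^\xi$ of $\mathcal{I}$
satisfies
\[
-\Delta_S\xi-|\nabla_S\xi|^2-\langle\nabla_S\xi,\nabla_S\omega\rangle
-W\geq-\kappa .
\]
Combine these and use $|a|^2+\langle a,b\rangle+|b|^2\geq\frac34|a+b|^2$
to obtain (3.1) with $\psi=\xi+\omega$. As $S$ is orientable, the last
statement follows from the Gauss--Bonnet Theorem. Q.E.D.\medskip

Now consider the functional
\[
F(\Omega)=A(\Omega)^{3/2}-3\sqrt\pi\,V(\Omega).
\]
The coefficient is half of that in the Euclidean isoperimetric
inequality $A^{3/2}\geq6\sqrt\pi\,V$.\medskip

\textbf{Theorem 3.2.} \textit{The functional $F$ attains its minimum
over $\mathcal{O}$ at a bounded set $\Omega$, which contains a
neighborhood of $\partial N$ and has connected complement. Its boundary
$S$ is a finite union of smooth spheres, on which}
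\begin{equation}
H_w=h:=\sqrt{4\pi/A_0},\qquad A_0=A(\Omega).\tag{3.2}
\end{equation}

\textit{Proof.} Let $B_r$ denote the region inside the coordinate sphere
of radius $r$. By asymptotic flatness there is an $r_0$ such that
\begin{equation}
A(D)^{3/2}\geq5\sqrt\pi\,V(D)\tag{3.3}
\end{equation}
for all sets $D$ of finite volume outside $B_{r_0}$. Hence
$5\sqrt\pi\,V\leq C+(A+C)^{3/2}$ on $\mathcal{O}$. It follows that $F$
is bounded below, and that $A$ and $V$ are bounded along a minimizing
sequence $\Omega_j$. A subsequence converges in $L^1_{loc}$ to some
$\Omega\in\mathcal{O}$.

Let $r_j\to\infty$ so slowly that
$V(\Omega_j\cap B_{2r_j})\to V(\Omega)$. By the coarea formula there are
$s_j\in(r_j,2r_j)$ for which the area of
$\Omega_j\cap\partial B_{s_j}$ tends to zero. Cut $\Omega_j$ along this
sphere. Using $(a+b)^{3/2}\geq a^{3/2}+b^{3/2}$, and applying (3.3) to
the outer piece, we get $F(\Omega_j)\geq F(\Omega_j\cap B_{s_j})-o(1)$.
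Lower semicontinuity of perimeter now shows that $\Omega$ is a
minimizer. Moreover $A_0>0$, since $N$ is connected and has infinite
volume.

Let $d$ be the distance to $\partial N$. By (2.3) we have
$\mathrm{div}(w\nabla d)<0$ on some neighborhood
$U=\{d<\varepsilon\}\subset N$. The divergence theorem on
$U\setminus\Omega$ gives
\begin{equation}
A(\Omega\cup U)\leq A(\Omega).\tag{3.4}
\end{equation}
Minimality then forces $U\subset\Omega$ up to a null set, so that
variations of $\partial\Omega$ are unconstrained. Minimality also gives
\[
A(\Omega)\leq A(\Omega')+3\sqrt{\pi/A_0}\ V(\Omega\setminus\Omega')
\quad\text{ for all }\Omega'\in\mathcal{O}.
\]
Thus $\Omega$ is an almost minimizer of perimeter. By the regularity
theory for such sets [20] its boundary $S$ is a $C^{1,\alpha}$ surface,
and the density estimates together with $V(\Omega)<\infty$ show that
$\Omega$ is bounded. The first variation yields
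$\frac32A_0^{1/2}H_w=3\sqrt\pi$, which is (3.2), and so $S$ is smooth.
The complement of $\Omega$ has no bounded component, since adding one to
$\Omega$ would decrease $F$.

Lastly, nonnegativity of the second variation of $F$ and the
Cauchy--Schwarz inequality give
\[
\mathcal{I}(\varphi)\geq-\frac{h^2}{2A_0}\left(\int_Sw\varphi\right)^2
\geq-\frac{h^2}{2}\int_Sw\varphi^2 .
\]
Hence Lemma 3.1 applies to each component of $S$, with $\lambda=h^2/6$.
Q.E.D.\medskip

Let $N'$ be the closure of $N\setminus\Omega$, an asymptotically flat
manifold with boundary $S$. The minimizing property of $\Omega$ yields a
trace inequality on $N'$ whose constant depends only on $h$.\medskip

\textbf{Lemma 3.3.} \textit{For every real or complex valued
$\chi\in\mathcal{D}(N')$,}
\begin{equation}
\int_{N'}w|\nabla\chi|^2\geq\frac h2\int_Sw|\chi|^2 .\tag{3.5}
\end{equation}

\textit{Proof.} By density we may assume that $\chi$ is the absolute
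value of a smooth real function of compact support. For $t>0$ put
\[
D_t=\{\chi\geq t\},\qquad a(t)=\int_{S\cap D_t}w,\qquad
p(t)=\int_{\{\chi=t\}}w .
\]
Define also
\[
\rho(v)=\left(1+\frac{3hv}{2A_0}\right)^{1/3},\qquad
\rho_t=\rho(V(D_t))\geq1 .
\]
By (3.2), the inequality $F(\Omega\cup D_t)\geq F(\Omega)$ says that
$A(\Omega\cup D_t)\geq A_0\rho_t^2$. For almost every $t$ the left side
equals $A_0-a(t)+p(t)$, so that
\begin{equation}
p(t)\geq a(t)+A_0(\rho_t^2-1).\tag{3.6}
\end{equation}
On $\{\chi>0\}$ write $\rho_\chi$ for the function
$x\mapsto\rho_{\chi(x)}$. The set where $V(D_{\chi(x)})\leq v$ has
weighted volume at most $v$, and $\rho^{-2}$ is decreasing. Therefore
\begin{equation}
\int_{D_t}w\rho_\chi^{-2}\leq\int_0^{V(D_t)}\rho(v)^{-2}dv
=\frac{2A_0}{h}(\rho_t-1).\tag{3.7}
\end{equation}
Now multiply the elementary inequality
\[
|\nabla\chi|^2\geq\frac{h\chi}{\rho_\chi}|\nabla\chi|
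-\frac{h^2\chi^2}{4\rho_\chi^2}
\]
by $w$ and integrate. Use the coarea formula and (3.6) for the first
term. For the second write $\chi^2=\int_0^\chi2t\,dt$ and use (3.7).
This produces
\begin{align*}
\int_{N'}w|\nabla\chi|^2
&\geq h\int_0^\infty t\left(\frac{a(t)+A_0(\rho_t^2-1)}{\rho_t}
-A_0(\rho_t-1)\right)dt\\
&=h\int_0^\infty t\left(\frac{a(t)}{\rho_t}
+A_0\Big(1-\frac1{\rho_t}\Big)\right)dt .
\end{align*}
Since $A_0\geq a(t)$, the last expression is at least
$h\int_0^\infty ta(t)\,dt=\frac h2\int_Sw\chi^2$. Q.E.D.

\heading{4. The Conformal Factor}

In this section we apply Theorem 1.4 to a conformal deformation of $N'$,
in order to bound $h$ from below. The difficulty is that Theorem 1.4
involves unweighted areas, while there is no pointwise control of $w$.
We overcome it by combining $w$ and the conformal factor into one
complex valued function.\medskip

\textbf{Theorem 4.1.} \textit{The constant $h$ in (3.2) satisfies
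$hE>0.302$.}\medskip

\textit{Proof.} Let $\Sigma_i$ be the components of $S$. Following [17]
and [19], consider on $1+\mathcal{D}(N')$ the functional
\[
Q(u)=\int_{N'}\left(|\nabla u|^2+\tfrac18Ru^2\right)
-\frac14\int_SHu^2+\sqrt\pi\sum_i\|u\|^2_{L^4(\Sigma_i)} .
\]
Since $\frac12R=\Delta w/w$, an integration by parts gives
\[
\frac12\int_{N'}Ru^2=\Fl(w)-\int_Su^2\partial_\nu\omega
+\int_{N'}\left(|\nabla u-u\nabla\omega|^2-|\nabla u|^2\right).
\]
Put $\phi=uw^{-1/2}\in1+\mathcal{D}$, and observe that
\[
\tfrac34|\nabla u|^2+\tfrac14|\nabla u-u\nabla\omega|^2
=w\left(\tfrac34|\nabla\phi|^2+\tfrac14|\nabla\phi+\phi\nabla\omega|^2\right).
\]
Furthermore, by the Cauchy--Schwarz inequality and (3.2),
\[
\sqrt\pi\sum_i\|u\|^2_{L^4(\Sigma_i)}\geq\sqrt\pi\,\|u\|^2_{L^4(S)}
\geq\sqrt{\frac{\pi}{A_0}}\int_Su^2w^{1/2}=\frac h2\int_Sw^{3/2}\phi^2 .
\]
As $\Fl(w)\geq0$ and $H+\partial_\nu\omega=h$, we conclude that
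\begin{equation}
Q(u)\geq\int_{N'}w\left(\tfrac34|\nabla\phi|^2
+\tfrac14|\nabla\phi+\phi\nabla\omega|^2\right)
+\frac h2\int_Sw\left(w^{1/2}-\tfrac12\right)\phi^2 .\tag{4.1}
\end{equation}

We first use (4.1) to construct the conformal factor. From
$\phi^2\leq\frac54(\phi-1)^2+5$ and Lemma 3.3 we get
\[
Q(u)\geq\frac18\int_{N'}w|\nabla\phi|^2-\frac54hA_0 ,
\]
so $Q$ is coercive. It is weakly lower semicontinuous, because the $L^4$
terms are convex and continuous. Thus there is a minimizer $u$, which we
may take to be nonnegative. It solves
\[
\Delta u=\tfrac18Ru\ \text{ on }N',\qquad
\partial_\nu u+\tfrac14Hu=bu\ \text{ on }S,
\]
where $b=\sqrt\pi\,u^2/\|u\|^2_{L^4(\Sigma_i)}$ on $\Sigma_i$, with
$b=0$ should $u$ vanish identically there. Since $b\geq0$, $u$ is a
subsolution of a linear Robin problem with smooth coefficients. It is
therefore bounded, and then smooth by elliptic regularity. The strong
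maximum principle and Hopf's lemma give $u>0$.

The metric $\widehat g=u^4\overline g$ is scalar flat, and in it the
sphere $\Sigma_i$ has mean curvature
$4bu^{-2}=\sqrt{16\pi/|\Sigma_i|_{\widehat g}}$. By Theorem 1.4 we have
$E(\widehat g)\geq0$. Multiplying the equation by $u$ and integrating by
parts shows that $\Fl(u)=Q(u)$, and so (2.1) yields
\begin{equation}
2\pi E\geq Q(u).\tag{4.2}
\end{equation}

It remains to estimate the right side of (4.1). Define
\[
\alpha=\frac{1}{\sqrt3}\log(\phi w),\qquad
\alpha_*=\max\{\alpha,-\pi/2\},\qquad\Psi=\phi\,e^{i\alpha_*}.
\]
Then $\Psi-1\in\mathcal{D}$, and
\[
\tfrac34|\nabla\phi|^2+\tfrac14|\nabla\phi+\phi\nabla\omega|^2
=\tfrac34\left(|\nabla\phi|^2+\phi^2|\nabla\alpha|^2\right)
\geq\tfrac34|\nabla\Psi|^2 .
\]
Apply Lemma 3.3 to $\Psi-1$, and note that
$w^{1/2}\phi^2=\phi^{3/2}e^{\sqrt3\alpha/2}$. We obtain
$Q(u)\geq\frac h2\int_SwG$, where
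\[
G=\tfrac34+\tfrac14\phi^2+\phi^{3/2}e^{\sqrt3\alpha/2}
-\tfrac32\phi\cos\alpha_* .
\]
We claim that $G>0.302$ for all $\phi>0$ and $\alpha\in\mathbb{R}$. The
arithmetic-geometric mean inequality with weights
$\frac38,\frac18,\frac12$ gives
\[
0.448+\tfrac14\phi^2+\phi^{3/2}e^{\sqrt3\alpha/2}
\geq c_1^{1/8}\phi\,e^{\sqrt3\alpha/4},\qquad
c_1=32\left(\tfrac83\cdot0.448\right)^3>54.5 .
\]
On the other hand $\cos\alpha_*\leq e^{3/32+\sqrt3\alpha/4}$. For
$|\alpha|\leq\pi/2$ this follows from $\cos\alpha\leq e^{-\alpha^2/2}$,
and for other $\alpha$ it is clear. Hence
\[
\tfrac32\phi\cos\alpha_*\leq c_2^{1/8}\phi\,e^{\sqrt3\alpha/4},\qquad
c_2=\left(\tfrac32\right)^8e^{3/4}<54.3 .
\]
Thus $G>0.75-0.448=0.302$ as claimed. By (4.2) and (3.2),
\[
2\pi E>0.302\,\frac{hA_0}{2}=0.302\,\frac{2\pi}{h}.
\]
Q.E.D.

\heading{5. The Hoops}

Here we show that inequality (3.1) controls the size of a sphere in
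every direction. The diameter estimate goes back to Schoen and Yau [26].
The estimate for circles is obtained by symmetrizing, so that the circle
becomes a geodesic, and then proving a non-sharp spectral version of
Toponogov's bound for the length of a simple closed geodesic.\medskip

\textbf{Theorem 5.1.} \textit{Let $(S,\gamma)$ be a Riemannian 2-sphere
on which (3.1) holds for some smooth $\psi$ and some constant
$\lambda>0$. Then}
\[
|S|\leq\frac{4\pi}{\lambda},\qquad
\diam(S)\leq L:=\pi\sqrt{\frac{3}{2\lambda}},\qquad
\mathcal{C}(S)\leq2\pi\left(L+\frac{1}{\sqrt{3\lambda}}\right).
\]
\textit{In fact the last bound holds for the image of every circle under
every conformal diffeomorphism $\Phi:S^2\to S$.}\medskip

\textit{Proof.} The area bound follows by integrating (3.1).

Join two given points by a minimizing geodesic of the metric
$e^{2\psi}\gamma$, whose Gauss curvature is $e^{-2\psi}(K-\Delta\psi)$.
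Parametrize it by $\gamma$-arclength $s\in[0,l]$. The second variation
of length gives
\[
\int_0^le^{-\psi}\left(\xi'^2-(K-\Delta\psi)\xi^2\right)ds\geq0
\]
for all $\xi$ vanishing at the endpoints. With $\xi=e^{\psi/2}\zeta$ and
(3.1) this implies
\[
\int_0^l\left(\lambda+\tfrac34\psi'^2\right)\zeta^2
\leq\int_0^l\left(\zeta'+\tfrac12\psi'\zeta\right)^2
\leq\int_0^l\left(\tfrac32\zeta'^2+\tfrac34\psi'^2\zeta^2\right).
\]
Taking $\zeta=\sin(\pi s/l)$ shows that $l\leq L$.

Now let $c$ be a circle, and let $\ell$ be the length of $\Phi(c)$.
After a M\"obius transformation we may assume that $c$ is the equator.
Write $\Phi^*\gamma=e^{2v}\gamma_0$ with $\gamma_0$ the unit round
metric. Then (3.1) becomes
\[
1-\Delta_0(v+\psi)\geq\lambda e^{2v}+\tfrac34|\nabla_0\psi|^2 .
\]
The left side is affine in $(v,\psi)$ and the right side is convex. The
inequality is therefore preserved when $v$ and $\psi$ are averaged with
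their reflections in the equator, and this does not change $\ell$. So we
may assume that both functions are symmetric. Let $\mathbb{D}$ be a
closed hemisphere bounded by $c$. Its boundary is a geodesic on which
$\psi$ has zero normal derivative, and so
\begin{equation}
\int_{\mathbb{D}}(K-\Delta\psi)=2\pi.\tag{5.1}
\end{equation}
The diameter bound applies to the symmetric metric. By reflecting paths
we see that $\mathbb{D}$ has intrinsic diameter at most $L$.

Next we attach a flat cylinder to $\mathbb{D}$. In Fermi coordinates on
the other side of $c$ the metric is $dt^2+j^2ds^2$, with $j=1+O(t^2)$.
Replace $j$ by $1+\chi(t/\varepsilon)(j-1)$, where the cut-off function
$\chi$ equals $1$ near $0$ and vanishes on $[1,\infty)$, and let $t$
range over $[0,\infty)$. The result is a smooth complete plane
containing $\mathbb{D}$. Its curvature on $\{0\leq t\leq\varepsilon\}$
is bounded independently of $\varepsilon$, and $\{t\geq\varepsilon\}$ is
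a flat cylinder of circumference $\ell$. Its total curvature is $2\pi$.

Let $d$ be the distance in this plane from a point of $\mathbb{D}$, so
that $d\leq L$ on $\mathbb{D}$. The Fiala--Hartman inequality ([16],
[29, Chapter 4]) states that for almost every $r$,
\[
\mathrm{Length}\{d=r\}\leq\int_0^r\left(2\pi-\int_{\{d<\tau\}}K\right)d\tau
=2\pi r-\int_{\{d<r\}}(r-d)K .
\]
For large $r$ the right side equals $\int d\cdot K$. The left side is
then at least $\ell$, since the level set separates the two ends of the
flat cylinder. Hence
\[
\ell\leq\int_{\mathbb{D}}d\cdot K+O(\varepsilon)
=\int_{\mathbb{D}}\Big(d\cdot(K-\Delta\psi)
-\langle\nabla d,\nabla\psi\rangle\Big)+O(\varepsilon).
\]
By (3.1) we have $K-\Delta\psi\geq\sqrt{3\lambda}\,|\nabla\psi|$, so the
last integrand is at most $(L+1/\sqrt{3\lambda})(K-\Delta\psi)$. Now use
(5.1) and let $\varepsilon\to0$. Q.E.D.

\heading{6. Proof of Theorem 1.1}

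Apply Sections 2--4 to the perturbed data of Lemma 2.1. Theorem 4.1
shows that $E_s>0$ and that
\[
h_0:=\frac{0.302}{E_s}<h .
\]
Let $\Omega_0$ minimize $A-h_0V$ among the sets in $\mathcal{O}$ which
are contained in $\Omega$. It exists because $\Omega$ is bounded, and as
in (3.4) it contains a neighborhood of $\partial N$. On a thin
neighborhood $U'$ of $S$ in $\Omega$, the outward unit normal $X$ to the
surfaces parallel to $S$ satisfies $\mathrm{div}(wX)>h_0w$. If
$\Omega_0\cap U'$ had positive volume, the divergence theorem would give
\[
A(\Omega_0)-A(\Omega_0\setminus U')
\geq\int_{\Omega_0\cap U'}\mathrm{div}(wX)>h_0V(\Omega_0\cap U'),
\]
contradicting minimality. Thus $\partial\Omega_0$ touches neither
obstacle. It is therefore a smooth closed surface with $H_w=h_0$ and
$\mathcal{I}\geq0$.

Let $S_1,\ldots,S_n$ be the boundary components of the unbounded
component of $N\setminus\Omega_0$. They form an enclosure of
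$\partial M$. By Lemma 3.1 with $\kappa=0$, each is a sphere satisfying
(3.1) with $\lambda=\frac23h_0^2$. In the Jang metric, Theorem 5.1 then
gives
\begin{equation}
\begin{gathered}
\mathcal{C}(S_i)\leq\frac{(3\pi+\sqrt2)\pi}{h_0}<35.9\,\pi E_s,\qquad
\diam(S_i)\leq\frac{3\pi}{2h_0}<4.97\,\pi E_s,\\
|S_i|\leq\frac{6\pi}{h_0^2}<65.8\,\pi E_s^2 .
\end{gathered}\tag{6.1}
\end{equation}
All three quantities are monotone in the metric, and
$\overline g\geq u_s^4g\geq g$. Hence (6.1) also holds in the original
metric $g$.

Since $E_s\to E$, we have $E\geq0$. If $E=0$, then for small $s$ each
$S_i$ would lie in a contractible coordinate neighborhood. This is
impossible, because an enclosure is homologous to $\partial M$, which is
nonzero in $H_2(M)$. Thus $E>0$, and (1.2) follows from (6.1) for $s$
sufficiently small. This proves Theorem 1.1.

We next justify Remark 1.2. Assume only that $g-\delta=O(|x|^{-\tau})$
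and $k=O(|x|^{-1-\tau})$ for some $\tau\in(\frac12,1)$, with the
corresponding decay of six and five derivatives respectively. Assume
also that $\mu\geq|J|$ are integrable, that $\theta_+\leq0$ on
$\partial M$, and that $E>|P|$. The areas of enclosures have a positive
lower bound, since the capacitary potential of $\partial M$ has bounded
gradient and the same nonzero flux through each of them. Under these
hypotheses, the reduction in [24, Section 3] provides data $(g_j,k_j)$
on $M$, and diffeomorphisms $\Theta_j$ of $M$ equal to the identity near
$\partial M$, with the following properties. The data satisfy the
hypotheses of Theorem 1.1, with $k_j$ of compact support, and
\[
E(g_j)\to\sqrt{E^2-|P|^2},\qquad\Theta_j^*g\leq(1+o(1))\,g_j .
\]
Apply $\Theta_j$ to the spheres constructed above for $(g_j,k_j)$. As
the constants in (6.1) are smaller than those in (1.2), for large $j$ we
obtain (1.2) with the mass in place of the energy.

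Finally we show that the constant $36\pi$ cannot be lowered to $4\pi$,
even for time symmetric vacuum data. In polar coordinates on
$M=\{r\geq1/2\}\subset\mathbb{R}^3$ take $k=0$ and $g=u^4\delta$, where
\[
u=1+\frac1r+\varepsilon\,\frac{Y(\vartheta)}{r^3},\qquad
Y(\vartheta)=\frac{3\cos^2\vartheta-1}{2}.
\]
For small $\varepsilon>0$ this metric is scalar flat with $E=2$, and
$H<0$ on $\partial M$. Some component $S_i$ of any enclosure surrounds
$\partial M$, and so meets both half-axes $\vartheta=0$ and
$\vartheta=\pi$. The function $r(1+1/r)^2$ has a nondegenerate minimum
at $r=1$. Hence any curve in $M$ joining these half-axes has length at
least
\[
\int_0^\pi\min_{r\geq1/2}(ru^2)\,d\vartheta
=\int_0^\pi\left(4+4\varepsilon Y+O(\varepsilon^2)\right)d\vartheta
=4\pi+\pi\varepsilon+O(\varepsilon^2).
\]
It follows that $\diam(S_i)>2\pi E$, and so $\mathcal{C}(S_i)>4\pi E$ if
$S_i$ is a sphere. In contrast with the Penrose Inequality, therefore,
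the Schwarzschild solution is not extremal for the hoop inequality. We
do not know the optimal constant.

\heading{References}

\begin{enumerate}
\item B. Allen, E. Bryden, D. Kazaras, and M. Khuri, \textit{Proof of
the spacetime Penrose inequality with suboptimal constant in the
asymptotically flat and asymptotically hyperboloidal regimes},
arXiv:2504.10641, 2025.

\item L. Andersson, and J. Metzger, \textit{The area of horizons and the
trapped region}, Commun. Math. Phys., \textbf{290} (2009), 941-972.

\item G. Antonelli, and K. Xu, \textit{New spectral Bishop-Gromov and
Bonnet-Myers theorems and applications to isoperimetry},
arXiv:2405.08918, 2024.

\item R. Bartnik, \textit{The mass of an asymptotically flat manifold},
Comm. Pure Appl. Math., \textbf{39} (1986), 661-693.

\item I. Ben-Dov, \textit{The Penrose inequality and apparent horizons},
Phys. Rev. D, \textbf{70} (2004), 124031.

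\item P. Bizo\'n, E. Malec, and N. \'O Murchadha, \textit{Trapped
surfaces in spherical stars}, Phys. Rev. Lett., \textbf{61} (1988),
1147-1150.

\item H. Bray, \textit{The Penrose inequality in general relativity and
volume comparison theorems involving scalar curvature}, thesis, Stanford
University, 1997.

\item H. Bray, \textit{Proof of the Riemannian Penrose inequality using
the positive mass theorem}, J. Differential Geom., \textbf{59} (2001),
177-267.

\item T. Chiba, T. Nakamura, K. Nakao, and M. Sasaki, \textit{Hoop
conjecture for apparent horizon formation}, Class. Quantum Grav.,
\textbf{11} (1994), 431-441.

\item O. Chodosh, and C. Li, \textit{Generalized soap bubbles and the
topology of manifolds with positive scalar curvature}, Ann. of Math.,
\textbf{199} (2024), 707-740.

\item M. Dahl, and E. Larsson, \textit{Outermost apparent horizons
diffeomorphic to unit normal bundles}, Asian J. Math., \textbf{23}
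(2019), 1013-1040.

\item M. Eichmair, \textit{Existence, regularity, and properties of
generalized apparent horizons}, Commun. Math. Phys., \textbf{294}
(2010), 745-760.

\item \'E. Flanagan, \textit{Hoop conjecture for black-hole horizon
formation}, Phys. Rev. D, \textbf{44} (1991), 2409-2420.

\item G. Gibbons, \textit{Birkhoff's invariant and Thorne's hoop
conjecture}, arXiv:0903.1580, 2009.

\item M. Gromov, \textit{Four lectures on scalar curvature},
arXiv:1908.10612, 2019.

\item P. Hartman, \textit{Geodesic parallel coordinates in the large},
Amer. J. Math., \textbf{86} (1964), 705-727.

\item M. Herzlich, \textit{A Penrose-like inequality for the mass of
Riemannian asymptotically flat manifolds}, Commun. Math. Phys.,
\textbf{188} (1997), 121-133.

\item G. Huisken, and T. Ilmanen, \textit{The inverse mean curvature
flow and the Riemannian Penrose inequality}, J. Differential Geom.,
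\textbf{59} (2001), 353-437.

\item M. Khuri, \textit{A Penrose-like inequality for general initial
data sets}, Commun. Math. Phys., \textbf{290} (2009), 779-788; see also
its erratum, and the corrected result in arXiv:1308.3591.

\item F. Maggi, \textit{Sets of Finite Perimeter and Geometric
Variational Problems}, Cambridge University Press, 2012.

\item E. Malec, \textit{Hoop conjecture and trapped surfaces in
nonspherical massive systems}, Phys. Rev. Lett., \textbf{67} (1991),
949-952.

\item C. Mantoulidis, and R. Schoen, \textit{On the Bartnik mass of
apparent horizons}, Class. Quantum Grav., \textbf{32} (2015), 205002.

\item J. Metzger, \textit{Blowup of Jang's equation at outermost
marginally trapped surfaces}, Commun. Math. Phys., \textbf{294} (2010),
61-72.

\item OpenAI, \textit{The spacetime Penrose inequality and enclosing
area}, preprint, github.com/openai/math, 2026.

\item R. Schoen, and S.-T. Yau, \textit{Proof of the positive mass
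theorem II}, Commun. Math. Phys., \textbf{79} (1981), 231-260.

\item R. Schoen, and S.-T. Yau, \textit{The existence of a black hole
due to condensation of matter}, Commun. Math. Phys., \textbf{90} (1983),
575-579.

\item J. Senovilla, \textit{A reformulation of the hoop conjecture},
Europhys. Lett., \textbf{81} (2008), 20004.

\item S. Shapiro, and S. Teukolsky, \textit{Formation of naked
singularities: the violation of cosmic censorship}, Phys. Rev. Lett.,
\textbf{66} (1991), 994-997.

\item K. Shiohama, T. Shioya, and M. Tanaka, \textit{The Geometry of
Total Curvature on Complete Open Surfaces}, Cambridge University Press,
2003.

\item K. Thorne, \textit{Nonspherical gravitational collapse: a short
review}, in Magic Without Magic: John Archibald Wheeler, Freeman, 1972,
231-258.

\item K. P. Tod, \textit{The hoop conjecture and the Gibbons-Penrose
construction of trapped surfaces}, Class. Quantum Grav., \textbf{9}
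(1992), 1581-1591.

\item R. Wald, \textit{Gravitational collapse and cosmic censorship},
arXiv:gr-qc/9710068, 1997.
\end{enumerate}

\end{document}
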